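\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\calc}[1]{\mathcal{#1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\sw}[3]{\langle #1|#2|#3]}

\title{One-Loop Amplitudes of Arbitrary Helicity in\\ Supersymmetric QCD from MHV Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a closed formula for all one-loop amplitudes of massless $\calc{N}=1$ supersymmetric QCD (SQCD) with gauge group $U(N_c)$. It holds for any number of legs, any helicities, any number of quark-antiquark pairs and every color structure. The formula is a finite sum over one-loop MHV diagrams, in which the state sums and the loop integration have been carried out. As a test, we use it to derive the sum rule for the bubble coefficients of the quark-loop contribution, for any configuration of external quarks and gluons.
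\end{abstract}

\section{Introduction}

The rule of Cachazo, Svrcek and Witten (CSW) builds gauge theory amplitudes from maximally helicity violating (MHV) vertices and scalar propagators \cite{CSW}. At one loop it reproduces \cite{BST,BBST,QR} the known MHV gluon amplitudes of supersymmetric theories \cite{BDDK4,BDDK1}. Kunitomo extended the rule to $\calc{N}=1$ SQCD and obtained the $N_c$ and $N_f$ terms of the one-loop MHV amplitudes, which contain at most two quark-antiquark pairs \cite{K}.

The later analytic results for non-MHV amplitudes with $\calc{N}=1$ supersymmetry mainly concern external gluons. They include the six- and seven-point next-to-MHV (NMHV) amplitudes \cite{BBDP,BBCF,DPW} and the split-helicity amplitudes \cite{BBDI}. The closest to the present work is Ochirov's calculation of all NMHV gluon amplitudes \cite{O}. An integrand basis for general helicities is available \cite{BHL}, and analytic expressions for all one-loop amplitudes with less than maximal supersymmetry were recently named as a goal \cite{Cuts}. Brandhuber and Travaglini, extending Ref.~\cite{BSTnew}, proved that the sum of planar one-loop MHV diagrams of super Yang-Mills theory is independent of the reference spinor before integration \cite{BT}. The integrals they evaluate are those of the MHV case. To our knowledge, there is no all-multiplicity formula for generic helicities beyond NMHV, nor one for non-MHV amplitudes with external quark multiplets.

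Here we remove the restrictions on helicity, on the number of quarks and on color. The result is Eq.~(\ref{main}). It assigns to each one-loop MHV diagram a combination of box, triangle and bubble functions with explicit coefficients.

The relation between cuts and integral coefficients that we use is standard \cite{BCF,BBCF,OPP,Forde,EGK,ACK}. The use of MHV vertices inside cuts is also known \cite{BCIJR,HMP}. The new ingredient is a bound on the growth of each SQCD diagram at large loop momentum. It holds for any routing of the quark lines and any color ordering at the vertices. With it, the triangle and bubble coefficients follow from the first two terms in the expansion of a product of linear factors, and the case-by-case analysis of Ref.~\cite{O} is not needed.

In \S\ref{tree} we write the vertices of SQCD in a single form. The one-loop formula is derived in \S\ref{loop}. In \S\ref{check} we specialize it to the quark loop, compare it with known coefficients and derive the sum rule. Section~\ref{discuss} summarizes the results and their limits. Four appendices contain the spinor conventions, the integral functions, the reduction formulas and a proof of the tree-level rule.

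\section{Tree-level amplitudes in $\calc{N}=1$ SQCD}\label{tree}

We consider $N_f$ massless flavors with no superpotential, and normalize the $U(N_c)$ generators by $\mathrm{Tr}(T^aT^b)=\delta^{ab}$. The $n\ge4$ external momenta are outgoing and generic. Powers of the coupling and the factor $i(2\pi)^4\delta^4(\sum p_i)$ are omitted.

Each leg carries two anticommuting variables $\eta,\psi$ and a commuting variable $\sigma$ with $\sigma^2=0$. The multiplets are labeled as follows, with the second state of each carrying an extra factor of $\eta$:
\begin{equation}
\begin{array}{c|cccc}
\textrm{multiplet}&V^+&Q^+&Q^-&V^-\\ \hline
\textrm{states}&(g^+,\Lambda^+)&(q^+,\phi^+)&(\phi^-,q^-)&(\Lambda^-,g^-)\\
\textrm{monomial}&1&\psi&\sigma&\psi\sigma\\
\textrm{weight}&0&1&2&3
\end{array}
\end{equation}
The same labels are used for antiquarks. By the chiral flavor symmetry, the matter multiplets occur in quark-antiquark pairs of opposite helicity. We denote the number of pairs by $p$, and the total number of multiplets $V^-$ and $Q^-$ by $k$. The amplitude is then N$^{k-2}$MHV, and the $R$ symmetry fixes its degree in $\eta$ to be $k$.

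By a \emph{source} we mean one of two objects. The first is a pair $(\bar s,s)$ of the same flavor, adjacent in this order in the color ordering. We call its negative-helicity member $\alpha$ and the other member $\check\alpha$. The second is a single $V^-$, for which we set $\bar s=s=\alpha=\check\alpha$. An MHV amplitude has two sources, $(\bar s,s;\alpha)$ and $(\bar t,t;\beta)$, and any number of $V^+$. The three vertices of Ref.~\cite{K} are then the single expression
\begin{equation}\label{vertex}
\calc{V}=-\delta^2\Big(\sum_i\lambda_i\eta_i\Big)\,
\frac{\lr{\alpha\beta}\lr{\bar s\,t}\lr{s\,\bar t}}{\lr{12}\lr{23}\cdots\lr{m1}}\,
(\psi_{\check\alpha}\sigma_\alpha)(\psi_{\check\beta}\sigma_\beta),
\end{equation}
where $\delta^2(\sum_i\lambda_i\eta_i)=\sum_{i<j}\lr{ij}\eta_i\eta_j$. The color factor is a trace if there are no quarks. Otherwise it is a product of strings of generators, each running from a quark to the next antiquark \cite{MP}.

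The signs are inherited from the $\calc{N}=4$ vertex \cite{Nair} through $\eta=\eta^1$, $\psi=\eta^2$ and $\sigma=\eta^3\eta^4$. For four quarks of alternating helicity, Schouten's identity splits that vertex into the two flavor pairings, and (\ref{vertex}) is one of them.

Fix a generic spinor $|\xi]$. An internal line of momentum $L$ has the spinor $\lambda_L=L|\xi]$ at the vertex it leaves and $-\lambda_L$ at the other end. It is assigned the factor
\begin{equation}\label{prop}
\frac1{L^2}\int d\sigma\,d\psi\,d\eta,\qquad \int d\sigma\,d\psi\,d\eta\;\eta\psi\sigma=1,
\end{equation}
and its color and flavor indices are summed. The full tree amplitude $\calc{A}^{\rm tree}$ is the sum of all trees with $k-1$ vertices. This is known \cite{MX,CEK}, and a short proof is included in Appendix~\ref{csw}.

Two properties of (\ref{vertex}) will be used repeatedly. First, a leg of weight $w$ occurs exactly $w$ times in the three brackets of the numerator. Second, the three brackets of a cubic vertex are equal up to signs and factors $[i\xi]$, by momentum conservation. The fraction in (\ref{vertex}) is then independent of the internal momenta. We always replace it by this constant, so that \emph{cubic vertices have no denominators}.

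\section{One-loop amplitudes in $\calc{N}=1$ SQCD}\label{loop}

We compute unrenormalized amplitudes through $O(\epsilon^0)$ in the four-dimensional helicity scheme. Three known results are used.

First, integrand reduction \cite{OPP,EGK} gives
\begin{equation}\label{basis}
\calc{A}^{\rm loop}=c_\Gamma\Big(\sum d\,I_4+\sum c\,I_3+\sum b\,I_2+\calc{R}\Big),
\end{equation}
where the scalar integrals are defined in Appendix~\ref{functions} and $\calc{R}$ is rational. The coefficients are fixed by four-dimensional cuts, as recalled in Appendix~\ref{reduction}.

Second, consider a massless supersymmetric gauge theory without superpotential. Its diagrams can be arranged so that an $m$-point loop has at most $m-2$ powers of the loop momentum in its numerator, or one power if $m=2$. Such loops reduce to scalar integrals with no rational remainder (Ref.~\cite{BDDK1}, \S\S3 and 4). This power counting does not depend on color ordering. Compare the resulting expansion with (\ref{basis}). The terms of transcendental weight one show that the bubble coefficients agree, and those of weight zero then give $\calc{R}=0$.

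Third, the poles of the amplitude in $\epsilon$ are those of $c_\Gamma\calc{S}\calc{A}^{\rm tree}$, up to a simple pole with a rational coefficient \cite{Cat,CDT}. Here
\begin{equation}\label{soft}
\calc{S}=\frac1{\epsilon^2}\sum_{i<j}T_i^aT_j^a\left(\frac{\mu^2}{-s_{ij}}\right)^\epsilon ,
\end{equation}
and $T_i^a$ acts on the color index of leg $i$.

The diagrams are specified by the following rule.
\begin{enumerate}
\item Draw all connected one-loop diagrams $G$ with $k$ vertices (\ref{vertex}), with every allowed assignment of multiplets to the lines. We call the loop the \emph{ring}, and the trees attached to it \emph{branches}.
\item Keep the diagrams whose ring has $r\ge2$ vertices, omitting bubbles on external legs.
\item Assign (\ref{prop}) to each line. No further signs are inserted.
\end{enumerate}
Orient the ring arbitrarily. Line $v$ runs from vertex $v$ to vertex $v+1$, with labels taken modulo $r$. We write
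\begin{equation}
L_v=y-x_v,\qquad D_v=L_v^2,\qquad\lambda_v=L_v|\xi],\qquad x_{uv}=x_u-x_v ,
\end{equation}
where $y$ is the loop variable. The momentum leaving the ring at vertex $v$ is $P_v=x_v-x_{v-1}$. Inside an angle bracket, a momentum $K$ stands for $K|\xi]$.

\subsection{State sums and power counting}\label{power}

Each $\eta$ integral on a branch merges two delta functions, by $\int d\eta\,\delta^2(\lambda\eta+Q)=\lr{\lambda Q}$. Let $\theta_v$ be the sum of $\lambda_i\eta_i$ over the external legs attached, directly or through branches, to the ring vertices $1,\dots,v$. As in dual superspace \cite{BMS}, the product of the remaining delta functions equals
\[
\delta^2\Big(\sum_{i=1}^n\lambda_i\eta_i\Big)\int d^2\theta\prod_{v=1}^r\delta^2(\lambda_v\eta_v+\theta_v-\theta).
\]
The $\eta$ integrals on the ring therefore give
\begin{equation}\label{Xi}
\Xi=\int d^2\theta\prod_v\lr{\lambda_v,\theta_v-\theta}
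=\sum_{a<b}(-1)^{a+b+1}\lr{\lambda_a\lambda_b}\prod_{v\ne a,b}\lr{\lambda_v\theta_v}.
\end{equation}
The $\psi$ and $\sigma$ integrals give only the sign of a permutation. The integrand of $G$ is thus
\begin{equation}\label{integrand}
\calc{I}_G=\frac{R_G}{D_1\cdots D_r},\qquad R_G=C_G\;\Xi\;\prod_{v=1}^r\frac{N_v}{\Pi_v},
\end{equation}
where $N_v/\Pi_v$ is the fraction in (\ref{vertex}). The factor $C_G$ is independent of $y$. It consists of the sign, the color and flavor factor, the overall $\delta^2$, the external $\psi$ and $\sigma$, and the branches. A branch contributes the fractions of its vertices and a factor $\lr{\lambda_LQ}/L^2$ for each of its lines.

We call a ring \emph{closed} if it is a closed quark line, or if it consists of vector multiplets whose helicity is constant along it. Each vertex of a closed ring has one source $(\bar s_v,s_v;\alpha_v)$ off the ring. Define
\[
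u_v(\lambda)=\lr{\alpha_v\lambda}\quad\textrm{(quark ring)},\qquad
u_v(\lambda)=\lr{\alpha_v\lambda}\lr{\bar s_v\lambda}\lr{s_v\lambda}\quad\textrm{(vector ring)}.
\]
Reversing the helicity on the ring replaces $u_v(\lambda_v)$ by $u_v(-\lambda_{v-1})$, which gives $r$ minus signs. It also shifts the $\psi_v$ cyclically, which gives $(-1)^{r-1}$. The sum of the two diagrams is therefore proportional to
\begin{equation}\label{binom}
\prod_vu_v(\lambda_v)-\prod_vu_v(\lambda_{v-1}).
\end{equation}
From now on we count this sum as a single diagram. The factors of cubic vertices are common to the two products and are taken out. The rest is expanded by the identity
\begin{equation}\label{tele}
\prod_m\lr{\rho_m\lambda_{v_m}}-\prod_m\lr{\rho_m\lambda_{v_m-1}}
=-\sum_l\lr{\rho_lP_{v_l}}\prod_{m<l}\lr{\rho_m\lambda_{v_m}}\prod_{m>l}\lr{\rho_m\lambda_{v_m-1}} .
\end{equation}

Since $\lr{\lambda_u\lambda_v}=\lr{\lambda_ux_{uv}}$, every bracket is at most linear in $y$. Equations (\ref{Xi})--(\ref{tele}) thus express $R_G$ as an explicit sum of monomials
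\begin{equation}\label{mono}
M=C\prod_m\lr{\rho_m\lambda_{v_m}}^{\varepsilon_m},\qquad\varepsilon_m=\pm1,\qquad\deg M=\sum_m\varepsilon_m,
\end{equation}
with $C$ and $\rho_m$ independent of $y$. Common factors are cancelled. The monomials have two properties.
\begin{itemize}
\item[(A)] $\deg M\le r-2$.
\item[(B)] If the same external spinor $\lambda_i$ occurs in two denominators of the product in (\ref{mono}), then $\deg M\le r-3$.
\end{itemize}

To prove them, let $h_v$ be the weight of line $v$ at vertex $v$. Line $v-1$ has weight $3-h_{v-1}$ at this vertex. Hence $N_v$ contains at most $\min(3,\,3+h_v-h_{v-1})$ brackets that depend on $y$. The denominator $\Pi_v$ contains three such brackets if the two ring legs are adjacent in the color ordering, and four otherwise. Since $\Xi$ has degree $r-1$,
\begin{equation}\label{bound}
\deg M\le r-1-\sum_v\max(0,h_{v-1}-h_v)-\#\{\textrm{vertices with non-adjacent ring legs}\}.
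\end{equation}
There are three cases.
\begin{enumerate}
\item If $h_v$ is not constant, it decreases somewhere on the ring. The sum in (\ref{bound}) is then positive.
\item If the ring is closed, (\ref{tele}) lowers the bound by one.
\item Otherwise $h_v$ is constant and all ring lines are quarks, and at some vertex the two ring legs belong to different pairs. If these legs are $(s,\bar t)$ or $(\bar s,t)$, one bracket of $N_v$ is independent of $y$, which lowers the bound by one. If they are $(s,t)$ or $(\bar s,\bar t)$, they are non-adjacent.
\end{enumerate}
This proves (A). In the situation of (B), leg $i$ stands alone between two non-adjacent ring legs, which costs one unit. The list supplies a second unit, unless this vertex is itself of the last type in case 3. But then $i$ is one of the other two quarks, and $\lr{\bar s\,t}\lr{s\,\bar t}$ cancels one of its two denominators. This proves (B).

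We need three quantities derived from $R_G$. Put $\lambda_v=z\lambda+\kappa_v$. By (A),
\begin{equation}
R_G=z^{r-2}R^{(0)}(\lambda)+z^{r-3}R^{(1)}(\lambda;\kappa)+\cdots .
\end{equation}
With $\hat M=C\prod_m\lr{\rho_m\lambda}^{\varepsilon_m}$, the coefficients are
\begin{equation}\label{R01}
R^{(0)}=\sum_{\deg M=r-2}\hat M,\qquad
R^{(1)}=\sum_{\deg M=r-3}\hat M+\sum_{\deg M=r-2}\hat M\sum_m\varepsilon_m\frac{\lr{\rho_m\kappa_{v_m}}}{\lr{\rho_m\lambda}} .
\end{equation}
For an anticommuting $\rho_m$, the ratio means that the bracket is replaced in its position.

A \emph{flag} $(a,i)$ is a ring line $a$ together with an external leg $i$ adjacent to it at a non-cubic vertex. We define
\begin{equation}\label{Rflag}
R_{(a,i)}=\lim_{z\to\infty}z^{1-r}\Big[\lr{\lambda_ai}R_G\Big]_{\lambda_v=z\lambda_i+x_{av}|\xi]} .
\end{equation}
This limit is finite by (A) and (B), and it amounts to a substitution. In each monomial containing $1/\lr{\lambda_ai}$, delete that factor. Replace the remaining $\lr{\lambda_vi}$ by $\lr{x_{av}i}$, and set $\lambda_v=\lambda_i$ in all other brackets. Keep the monomial if these other brackets have total degree $r-1$.

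\subsection{Cuts of the diagrams}\label{cuts}

Consider a channel with $P^2\ne0$. Its double cut is a product of two tree amplitudes with at least four legs each, so both are sums of MHV diagrams. Joining them gives all the diagrams $G$ with two marked lines $a,b$ such that $x_{ba}=P$. Each occurs once for each orientation of the ring, which cancels the factor $1/2$ of the unrestricted two-particle state sum. The coefficients are unchanged by reversing the orientation, $(y,x_v)\to(-y,-x_v)$, so in the final sums each $G$ is counted once.

A third propagator $D_J=(y-x_a-K_J)^2$ divides the legs on one side of the cut into two sets. It vanishes on a conic in the surface $D_a=D_b=0$. The conic degenerates into two lines if one of the sets is a single leg. In either case it goes to infinity along the two null directions $e_\pm$ orthogonal to $P$ and $K_J$.

We must find the diagrams that have a pole on a component of this curve. In the rest frame of $P$, the directions $e_\pm$ are determined by the axis of the spatial part of $K_J$. For generic momenta, different divisions have different axes. The denominators of a diagram therefore behave as follows.
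\begin{enumerate}
\item A propagator belonging to a different division grows linearly along $e_\pm$. The propagator with the two sets interchanged is a non-zero constant on the curve. It cannot occur in the same diagram as $D_J$, because the lines of a diagram define nested sets.
\item A bracket $\lr{K\lambda_v}$ with $K^2\neq0$ grows linearly, because $\xi$ is generic. This includes $\lr{\lambda_{v-1}\lambda_v}$ at a non-cubic vertex.
\item A bracket $\lr{i\lambda_v}$ with $i$ external grows linearly unless $e_\pm|\xi]\propto\lambda_i$. This happens only on the lines $\lr{i\lambda_a}=0$ and $\lr{i\lambda_b}=0$. On the first, the bracket equals the constant $\lr{ix_{av}}$. It vanishes only for $v=a$, since $x_{av}=\pm p_i$ would put $i$ on a cubic vertex. The second line is treated in the same way.
\end{enumerate}
The triple cut thus has two kinds of contributions. The first comes from diagrams with a third ring line at $x_a+K_J$. The second comes from flags $\varphi=(a,i)$ of a cut line, and is supported on $\lr{\lambda_ai}=0$. These terms supply the anti-MHV three-point corners, which are absent from the vertices. The propagator belonging to a flag is $D_\varphi=(y-x_\varphi)^2$, and on the cut
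\begin{equation}\label{Dflag}
x_\varphi=x_a\pm p_i,\qquad\frac{D_\varphi}{\lr{\lambda_ai}}=\pm\frac{\sw{o}{L_a}{i}}{\sw{o}{L_a}{\xi}} .
\end{equation}
The upper sign applies if $i$ is at vertex $a+1$, and the lower sign if it is at vertex $a$. The spinor $o$ is arbitrary.

If instead $i$ sits on a cubic vertex next to line $a$, the diagram does not contribute on $\lr{\lambda_ai}=0$. The three spinors of that vertex are parallel there, so its $\delta^2$ vanishes.

\subsection{Integral coefficients}

By (A), each diagram is bounded at generic points at infinity of a double cut. By (A), (\ref{Rflag}) and \S\ref{cuts}, each triple cut grows at most linearly. We may therefore apply (\ref{dc}) and (\ref{bub}) to the sum of the diagrams. These formulas are linear, so we evaluate them term by term.

\paragraph{Boxes.}
Let two opposite propagators of the box be the cut lines $a,b$. The other two, $\varphi$ and $\varphi'$, lie on the two arcs between them. Each is either a ring line, or a flag of $a$ or $b$ whose leg lies on that arc. There are two choices of the opposite pair, and (\ref{dc}) contains a factor $1/2$. The box contribution is therefore
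\begin{equation}\label{Bterm}
\calc{B}_G=\frac14\sum_{a<b}\,\sum_{\varphi,\varphi'}\,\sum_{y_*}
\big[D_aD_bD_\varphi D_{\varphi'}\,\calc{I}_G\big](y_*)\;I_4^{\rm fin}(x_a,x_\varphi,x_b,x_{\varphi'}).
\end{equation}
Here $y_*$ runs over the solutions (\ref{ystar}) at which the brackets of the chosen flags vanish, and (\ref{Dflag}) is used for those flags. No other denominator vanishes at $y_*$. Indeed, none vanishes identically on the triple cut of either side, and a rotation about $P$ of the momenta on the other side moves $y_*$ along that cut. The finite part $I_4^{\rm fin}$ is defined in Appendix~\ref{functions}.

\paragraph{Three ring lines.}
For $a<b<c$, set $K_1=x_{ba}$, $K_2=x_{cb}$ and $K_3=x_{ac}$. Let $y_0$ be the point in the plane of $x_a,x_b,x_c$ at which $D_a=D_b=D_c$. At the two ends of the triple cut, $y=y_0+ze_\pm+O(1/z)$. The diagram behaves there as $zT^{(0)}_\pm+T^{(1)}_\pm$, with
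\begin{subequations}\label{T01}
\begin{align}
T^{(0)}_\pm&=\frac{R^{(0)}(\lambda_\pm)}{\prod_d2e_\pm\cdot x_{ad}},\\
T^{(1)}_\pm&=\frac{R^{(1)}(\lambda_\pm;\kappa)}{\prod_d2e_\pm\cdot x_{ad}}
-T^{(0)}_\pm\sum_d\frac{D_d(y_0)-D_a(y_0)}{2e_\pm\cdot x_{ad}} .
\end{align}
\end{subequations}
Here $d\ne a,b,c$, $\lambda_\pm=e_\pm|\xi]$ and $\kappa_v=(y_0-x_v)|\xi]$. The constant term gives the triangle coefficient. The linear term enters the bubbles in the three channels $K_m$. Using $\lr{K_1K_2}=\lr{K_2K_3}=\lr{K_3K_1}$, we obtain
\begin{equation}\label{Tterm}
\calc{T}_G=\sum_{a<b<c}\sum_\pm\left[\frac12T^{(1)}_\pm I_3^{3\rm m}(K_1,K_2,K_3)
+\frac{T^{(0)}_\pm}{2e_+\cdot e_-}\sum_{m=1}^3\frac{\lr{K_me_\mp}}{\lr{K_1K_2}}I_2(K_m^2)\right].
\end{equation}
We set $I_2(0)=0$, and $I_3^{3\rm m}=0$ unless all three corners are massive.

\paragraph{Flags.}
Take a flag $(a,i)$ and a second cut line $b$, and put $P=x_{ba}$. Let $e_+$ be the direction of the line $\lr{\lambda_ai}=0$, normalized by $e_+|\xi]=\lambda_i$, and take $e_-=(P|i])\bar\lambda_i$. The ratio (\ref{Dflag}) tends to $\pm\sw iPi/\lr{iP}$ at infinity. The formulas of Appendix~\ref{spinor} give
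\[
2e_+\cdot e_-=-\frac{\sw iPi^2}{\lr{iP}},\qquad\lr{Pe_-}=P^2[i\xi]^2,\qquad\lr{PK_J}=\mp\lr{iP}[i\xi].
\]
Inserting these in (\ref{bub}), we find
\begin{equation}\label{Fterm}
\calc{F}_G=\sum_{(a,i)}R_{(a,i)}\,[i\xi]\sum_{b:\,x_{ba}^2\ne0}
\frac{x_{ba}^2\,I_2(x_{ba}^2)}{\sw{i}{x_{ba}}{i}\,\lr{ix_{ba}}}
\prod_{c\ne a,b}\frac{\lr{ix_{ba}}}{\lr{i|x_{ca}x_{ba}|i}} .
\end{equation}

\paragraph{The remaining bubble terms.}
By (\ref{eK}), the value of a diagram at infinity on the double cut is
\begin{equation}\label{f}
f(\lambda)=R^{(0)}(\lambda)\prod_{c\ne a,b}\frac{\lr{\lambda P}}{\lr{\lambda|x_{ca}P|\lambda}},\qquad P=x_{ba}.
\end{equation}
Equation (\ref{bub}) requires it at $\lambda=\lambda_P$, where the product has a zero of order $r-2$. A pole of $R^{(0)}$ at this point can come only from a denominator $\lr{\lambda_a\lambda_b}$. There is at most one of these for each arc that consists of a single vertex. Hence $f(\lambda_P)$ vanishes for $r\ge4$ and is finite for $r=3$.

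For $r=2$ there can be two such denominators, and $\Xi=\lr{\lambda_1\lambda_2}$ cancels one. The second is cancelled in each of the three cases of \S\ref{power}. In case 1, the ring legs have total weight at least four at one vertex, so $N_v$ contains $\lr{\lambda_1\lambda_2}$. In case 2, (\ref{binom}) vanishes for $\lambda_1\propto\lambda_2$. In case 3, adjacent ring legs of different pairs form one of the brackets of $N_v$. Using (\ref{PP}), we conclude that
\begin{equation}\label{Kterm}
\calc{K}_G=
\begin{cases}
R^{(0)}(\lambda_{P_1})\,I_2(P_1^2),&r=2,\\[1mm]
\displaystyle\sum_{v:\,P_v^2\ne0}\frac{\big[\lr{\lambda P_v}R^{(0)}(\lambda)\big]_{\lambda=\lambda_{P_v}}}{P_v^2\,\lr{P_vP_{v+1}}}\,I_2(P_v^2),&r=3,\\[1mm]
0,&r\ge4 .
\end{cases}
\end{equation}

It remains to include the divergent parts of the boxes and the one- and two-mass triangles. As in Ref.~\cite{BBCF}, they need not be computed. They have the form $\sum_sE_s\,\epsilon^{-2}(\mu^2/{-s})^\epsilon$, where $s$ runs over the distinct invariants and the $E_s$ are rational. The logarithms of these invariants are linearly independent over rational functions. The $1/\epsilon$ pole therefore forces the sum to equal $\calc{S}\calc{A}^{\rm tree}$.

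Collecting the terms, we obtain for all $n\ge4$, $k\ge2$ and $p\geq0$
\begin{equation}\label{main}
\boxed{\;\calc{A}^{\rm loop}=c_\Gamma\Big[\calc{S}\,\calc{A}^{\rm tree}
+\sum_G\big(\calc{B}_G+\calc{T}_G+\calc{F}_G+\calc{K}_G\big)\Big]+O(\epsilon).\;}
\end{equation}
The four terms are given by (\ref{Bterm}), (\ref{Tterm}), (\ref{Fterm}) and (\ref{Kterm}). Their sum over $G$ is independent of $\xi$, because it equals the field theory amplitude.

\section{Quark-loop amplitudes and the sum rule}\label{check}

We now write out the part proportional to $N_f$ and use it to test (\ref{main}). In this section the external particles are quarks and gluons.

\subsection{Explicit form of the quark loop}

The $N_f$ term comes from closed quark rings. By the $R$ symmetry, all branch lines are quarks or gluons. Let $i_v,\dots,j_v$ be the legs off the ring at vertex $v$, in color order. The factor $\Xi$ becomes a second copy of (\ref{binom}), and
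\begin{equation}\label{Rf}
R_G=-N_fB_G\Big[\prod_v\lr{\alpha_v\lambda_v}-\prod_v\lr{\alpha_v\lambda_{v-1}}\Big]^2
\prod_v\frac{\lr{\bar s_v\lambda_{v-1}}\lr{s_v\lambda_v}}{\lr{\lambda_{v-1}i_v}\cdots\lr{j_v\lambda_v}\lr{\lambda_v\lambda_{v-1}}} .
\end{equation}
Here $B_G$ is the color factor times the ordinary CSW factors of the branches. The cross term in the square is the squark loop, and the other two terms are the quark loop. Define
\begin{equation}
W_v=\frac{\lr{\alpha_v\lambda}^2\lr{\bar s_v\lambda}\lr{s_v\lambda}}{\lr{\lambda i_v}\cdots\lr{j_v\lambda}},\qquad
H_v=\frac{\lr{\alpha_vP_v}}{\lr{\alpha_v\lambda}},\qquad H=\sum_vH_v,\qquad
\{\rho\}_v=\frac{\lr{\rho\kappa_v}}{\lr{\rho\lambda}} .
\end{equation}
The function $W_v$ is the MHV vertex with an additional negative-helicity gluon of spinor $\lambda$. Expanding (\ref{Rf}) gives
\begin{align}
R^{(0)}&=-N_fB_G\,H^2\prod_v\frac{W_v}{\lr{\lambda P_v}},\label{R0f}\\
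\frac{R^{(1)}}{R^{(0)}}&=\frac2H\sum_{u<v}\Big(\{\alpha_u\}_{u-1}\{\alpha_v\}_{v-1}-\{\alpha_u\}_u\{\alpha_v\}_v\Big)\nonumber\\
&\quad+\sum_v\Big(\{\bar s_v\}_{v-1}+\{s_v\}_v-\{i_v\}_{v-1}-\{j_v\}_v-\{P_v\}_v\Big).
\end{align}
For $p=0$, these expressions and (\ref{main}) give the chiral-multiplet contribution to the $n$-gluon amplitude for arbitrary helicities.

\subsection{Comparison with known coefficients}

Consider the NMHV amplitude with gluons $1^-,2^-,3^+$ and one source $(\bar t,t;\beta)$ among the legs $4,\dots,n$. We compute the bubble coefficient in the channel $P=p_1+p_2+p_3$ in the limit $|\xi]\to|3]$. Three diagrams survive. The first has a branch $(12)$, the second has a branch $(123)$, and the third has ring vertices $(1)$, $(23)$ and $(4\cdots n)$. In this order, their functions (\ref{f}) add up to
\begin{align}
f&=Z(\lambda)\left[\frac{\lr{P\lambda}}{[13][23][21]\lr{P3}\lr{3\lambda}}+\frac{\lr{12}^2}{s_{23}P^2\lr{3P}}
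-\frac{\lr{2\lambda}^2}{s_{23}[13]\lr{3\lambda}\sw\lambda P1}\right]\nonumber\\
&=-\frac{Z(\lambda)\sw\lambda P3}{[12][23]P^2\sw\lambda P1},\qquad
Z(\lambda)=\frac{N_f\sw\beta P3^2\lr{\bar t\lambda}\lr{t\lambda}}{\lr{45}\cdots\lr{(n-1)n}\lr{4\lambda}\lr{n\lambda}} .
\end{align}
The terms $\calc{K}_G$ cancel, since $f(\lambda_P)=0$. The flags at legs $n$ and $4$, together with $\calc{T}_G$ of the third diagram, give
\begin{align}
b=\frac{N_f\sw\beta P3^2}{[12][23]\lr{45}\cdots\lr{(n-1)n}}\Bigg[&
\frac{\lr{\bar tn}\lr{tn}[n3]}{\lr{4n}\sw nP1\sw nPn}+(4\leftrightarrow n)\nonumber\\
&-\frac{\sw1P3\sw{\bar t}P1\sw tP1}{P^2\sw1P1\sw4P1\sw nP1}\Bigg].
\end{align}
For $\bar t=t=\beta=4$, this is Eq.~(3.24) of Ref.~\cite{O}, up to the overall normalization. For $\bar t\ne t$, it extends that coefficient to an external quark pair.

An open quark line on the ring is tested by the $N_c$ term of the amplitude $(\bar q^-,q^+,g^-,g^+)$. In units of $N_c\calc{A}^{\rm tree}$, the channels $s_{12}$ and $s_{23}$ have
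\[
R^{(0)}_{12}=-\frac{\lr{41}\lr{3\lambda}}{\lr{13}\lr{4\lambda}}\left(2+\frac{\lr{23}\lr{1\lambda}}{\lr{13}\lr{2\lambda}}\right),\qquad
R^{(0)}_{23}=-\frac{\lr{12}\lr{34}\lr{1\lambda}\lr{3\lambda}}{\lr{13}^2\lr{2\lambda}\lr{4\lambda}} .
\]
Equations (\ref{Fterm}) and (\ref{Kterm}) give $b_{12}=s_{23}/s_{13}$ and $b_{23}=s_{12}/s_{13}$. These agree with the four-point amplitudes of Ref.~\cite{K}.

\subsection{Sum of the bubble coefficients}

The ultraviolet pole is $\frac12(n-2)\beta_0/\epsilon$ times the tree, where $\beta_0=3N_c-N_f$. Each external gluon adds a collinear pole $-\beta_0/2\epsilon$, and the quark poles do not depend on $N_f$. The quark loop must therefore satisfy
\begin{equation}\label{sumrule}
\sum b=(1-p)\,N_f\,\calc{A}^{\rm tree}.
\end{equation}
For gluons, Huang, McGady and Peng traced this relation to cancellations between collinear poles of neighboring cuts \cite{HMP}. They exhibited the cancellation for MHV amplitudes and evaluated the terms expected to survive it for split helicities. We use the same pairing of poles to derive (\ref{sumrule}) from (\ref{main}) for all $n$, $k$ and $p$. We rescale the external spinors so that $[i\xi]=1$.

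The terms $\calc{T}_G$ do not contribute, because $\sum_m\lr{K_me_\mp}=0$. If a corner $p_i$ is massless, its term is missing from (\ref{Tterm}). In that case either $\lr{p_ie_\mp}=0$, or $\lambda_\pm\propto\lambda_i$ and $T^{(0)}_\pm=0$.

By (\ref{R0f}), a flag contributes only if $i$ is a positive-helicity gluon. Flags then come in pairs, with $i$ placed first at vertex $1$ or last at vertex $r$. Let $P_v,W_v,H_v$ refer to the vertices with $i$ removed. The two flags have $R_{(a,i)}=\pm X$, where
\[
X=-N_fB_G\Big(1+\sum_vH_v\Big)^2\prod_v\frac{W_v}{\lr{iP_v}}\qquad\textrm{at }\lambda=\lambda_i .
\]
They contribute to the channels $K_b+p_i$ and $K_b$, respectively, where $K_b=P_1+\dots+P_b$. Since $(K_b+p_i)^2-K_b^2=\sw i{K_b}i$, their total in (\ref{Fterm}) is
\[
X\sum_{b=1}^{r-1}\frac1{\lr{iK_b}}\prod_{\substack{c=1\\ c\ne b}}^{r-1}\frac{\lr{iK_b}}{\lr{i|K_cK_b|i}} .
\]
Up to a sign, the sum over $b$ is the sum of all residues in $u$ of $\prod_{c=1}^{r-1}\sw i{K_c}{\nu+u\xi}^{-1}$, where $[\nu\xi]=1$. It therefore vanishes for $r\ge3$. For $r=2$ the total is
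\begin{equation}\label{Y}
Y_i=\frac X{\lr{iP_1}}=N_fB_G\frac{(1+H_1+H_2)^2\,W_1W_2}{\lr{iP_1}^3}\qquad\textrm{at }\lambda=\lambda_i .
\end{equation}

Next take the term $v=3$ of (\ref{Kterm}) for $r=3$. It vanishes if vertex 3 is cubic. Otherwise $H_3=1$ at $\lambda=\lambda_{P_3}$, and the coefficient is
\[
N_fB_G\,\frac{W_3}{P_3^2}\,\frac{(1+H_1+H_2)^2\,W_1W_2}{\lr{P_3P_1}^3}.
\]
This is (\ref{Y}) with $i$ replaced by an internal gluon line that leads to the MHV vertex $W_3$.

All surviving terms are now associated with rings of two vertices. Shrinking such a ring gives a tree diagram with one distinguished vertex. (A ring of two cubic vertices vanishes by (\ref{binom}).) Let $\calc{A}_0$ be the value of this tree, and let $(\bar s,s)$ and $(\bar t,t)$ be the sources of the distinguished vertex. The ring is recovered by choosing a gap $\gamma$ between consecutive legs from $s$ to $\bar t$, and a gap $\gamma'$ from $t$ to $\bar s$. Schouten's identity turns (\ref{R0f}) into
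\begin{equation}\label{G}
R^{(0)}_{\gamma\gamma'}(\lambda)=N_f\calc{A}_0\frac{\lr{\bar s\lambda}\lr{s\lambda}\lr{\bar t\lambda}\lr{t\lambda}}{\lr{\bar s\,t}\lr{s\,\bar t}}S_\gamma S_{\gamma'},
\end{equation}
where $S_\gamma=\lr{jj'}/(\lr{j\lambda}\lr{\lambda j'})$ for the gap between $j$ and $j'$.

This function has only simple poles, located at positive-helicity gluon legs, which may be external or internal. Let $X_i$ be the value of $\lr{\lambda i}R^{(0)}_{\gamma\gamma'}$ at $\lambda_i$. For any spinor $o$,
\[
R^{(0)}_{\gamma\gamma'}(\lambda_P)=R^{(0)}_{\gamma\gamma'}(o)+\sum_iX_i\frac{\lr{Po}}{\lr{Pi}\lr{io}} .
\]
The two gaps next to a leg $i$ have $X_i=\pm X$, and their spinors $\lambda_P$ differ by $\lambda_i$. Their pole terms add up to $X/\lr{P_1i}=-Y_i$, which cancels (\ref{Y}). In the remainder, the sums over gaps telescope:
\[
\sum_\gamma S_\gamma=\frac{\lr{s\bar t}}{\lr{so}\lr{o\bar t}},\qquad
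\sum_{\gamma'}S_{\gamma'}=\frac{\lr{t\bar s}}{\lr{to}\lr{o\bar s}},\qquad
\sum_{\gamma,\gamma'}R^{(0)}_{\gamma\gamma'}(o)=-N_f\calc{A}_0 .
\]

This sum includes the choices of gaps that isolate a single external negative-helicity gluon. Those channels are massless and must be removed. By (\ref{G}), each of them equals $-N_f\calc{A}_0$ at $\lambda=\lambda_P$. A tree has $k-1$ vertices and $k-p$ external negative-helicity gluons, so it contributes
\[
\big[-(k-1)+(k-p)\big]N_f\calc{A}_0=(1-p)N_f\calc{A}_0 .
\]
Summing over the trees proves (\ref{sumrule}).

For $p=0$ the argument extends to the leading-color vector loop. By (\ref{binom}), a closed vector ring gives (\ref{R0f}) with $N_f$ replaced by $-3N_c$. The other vector rings do not contribute to the bubbles, by (\ref{bound}). Hence $\sum b=-\beta_0\calc{A}^{\rm tree}$ for every helicity configuration.

\section{Summary and discussion}\label{discuss}

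Equation (\ref{main}) gives every one-loop amplitude of massless $U(N_c)$ SQCD through $O(\epsilon^0)$. The amplitudes considered in Ref.~\cite{K} are the $N_c$ and $N_f$ terms at $k=2$, and those of Ref.~\cite{O} have $k=3$ and $p=0$. The derivation uses only the tree-level rule, unitarity and the known results stated at the beginning of \S\ref{loop}. It does not assume that the CSW rule is valid off shell at one loop.

The formula is explicit, but it is not always short. At fixed $k$, the number of leading-color diagrams for a given ordering is polynomial in $n$, and it grows quickly with $k$. Individual terms depend on $\xi$ and have spurious singularities.

The checks in \S\ref{check} are analytic and concern the bubble coefficients. We have made no numerical evaluation, and we have not compared the all-multiplicity expressions of Refs.~\cite{K,O} with (\ref{main}) term by term.

The group $SU(N_c)$ and a superpotential would each require further vertices, for which (A) and (B) would have to be proved again. For gluon scattering in QCD, (\ref{main}) supplies the two supersymmetric components for all helicities, but not the scalar loop.

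\appendix

\section{Spinor Conventions}\label{spinor}

We use $2p\cdot q=\lr{pq}[qp]$ and $\sw apb=\lr{ap}[pb]$ for null momenta, extended by linearity. Thus $\lr{iK}=\sw iK\xi$. For $\lambda_P=P|\xi]$,
\begin{equation}\label{PP}
\sw{\lambda_P}Pi=P^2[i\xi],\qquad\lr{\lambda_P|KP|\lambda_P}=P^2\lr{PK}.
\end{equation}
The null vector $e$ with $e\cdot P=0$ and $e|\xi]=\lambda$ has the dotted spinor $P|\lambda\rangle/\lr{P\lambda}$. Hence
\begin{equation}\label{eK}
-2e\cdot K=\frac{\lr{\lambda|KP|\lambda}}{\lr{\lambda P}} .
\end{equation}
As $\lambda\to\lambda_P$, the direction of $e$ tends to $\lambda_P\xi$. If $\mu_\pm\bar\mu_\pm$ are the two null directions in the span of two momenta, the null directions orthogonal to both are $e_\pm=\mu_\pm\bar\mu_\mp$.

\section{Integral Functions}\label{functions}

The scalar integrals are normalized by
\begin{equation}
c_\Gamma I_m=\mu^{2\epsilon}\int\frac{d^{4-2\epsilon}y}{i(2\pi)^{4-2\epsilon}}\frac1{D_1\cdots D_m},\qquad
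c_\Gamma=\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{(4\pi)^{2-\epsilon}\Gamma(1-2\epsilon)} .
\end{equation}
In particular, $I_2(s)=\epsilon^{-1}(\mu^2/{-s})^\epsilon+2+O(\epsilon)$. The others are listed in terms of logarithms and dilogarithms in Appendix I of Ref.~\cite{BDDK1}, whose integrals are $(-1)^m(4\pi)^{2-\epsilon}c_\Gamma$ times ours.

The three-mass triangle $I_3^{3\rm m}$ and the four-mass box are finite. The one- and two-mass triangles are rational combinations of the functions $\epsilon^{-2}(\mu^2/{-s})^\epsilon$, where $s$ is a single invariant. Each box is uniquely such a combination plus a finite remainder, which we call $I_4^{\rm fin}$. For the two-mass easy box, $I_4^{\rm fin}=-2B/(st-P^2Q^2)$, where $B(s,t,P^2,Q^2)$ is the function used in Ref.~\cite{K}.

Let $y_c$ be the point in the affine span of $x_1,\dots,x_4$ at which the four $D_v$ are equal, and let $\omega$ be normal to this span. The solutions of the quadruple cut are
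\begin{equation}\label{ystar}
y_*=y_c\pm\omega\sqrt{-D_1(y_c)/\omega^2}.
\end{equation}

\section{Reduction Formulas}\label{reduction}

On $D_a=D_b=0$, with $P=x_{ba}$, the cut has the form \cite{OPP,EGK}
\begin{equation}\label{opp}
\calc{C}(y)=b+\tilde b(y)+\sum_J\frac{c_J+\tilde c_J(y)}{D_J}
+\sum_{J<J'}\frac{d_{JJ'}+\tilde d_{JJ'}\,\omega\cdot(y-x_a)}{D_JD_{J'}} .
\end{equation}
Here $\tilde b$ is a traceless polynomial, without constant term, in the components of $y-x_a$ transverse to $P$. The polynomial $\tilde c_J$ is a sum of positive powers of $e_+\cdot(y-y_0)$ and of $e_-\cdot(y-y_0)$. The vector $\omega$ is orthogonal to $P$, $K_J$ and $K_{J'}$.

Let $T_J$ be the restriction of $D_J\calc{C}$ to $D_J=0$. Suppose that $T_J=zT^{(0)}_\pm+T^{(1)}_\pm+O(1/z)$ at $y=y_0+ze_\pm+O(1/z)$. Then $\tilde c_J$ is linear:
\[
\tilde c_J=\tau_J\cdot(y-y_0),\qquad\tau_J=\sum_\pm\frac{T^{(0)}_\pm e_\mp}{e_+\cdot e_-}.
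\]
The box terms in $T_J$ tend to constants proportional to $\omega\cdot e_\pm/K_{J'}\cdot e_\pm$. These two constants are opposite, because $\omega$ is a combination of $e_\pm$ orthogonal to $K_{J'}$. Also, $\omega\cdot(y-x_a)$ takes opposite values at the two points (\ref{ystar}). Therefore \cite{BCF,Forde}
\begin{equation}\label{dc}
d_{JJ'}=\frac12\sum_{y_*}\big[D_JD_{J'}\calc{C}\big](y_*),\qquad c_J=\frac12\big(T^{(1)}_++T^{(1)}_-\big).
\end{equation}

Suppose further that $\calc{C}$ has a finite limit $f(\lambda)$ at infinity along a generic null direction $e$, where $\lambda=e|\xi]$. The triangle terms are bounded there and the box terms vanish, so $\tilde b$ is bounded. A non-zero homogeneous traceless polynomial does not vanish on the null cone, and hence $\tilde b=0$. It follows that
\[
f(\lambda)=b-\sum_J\frac{\tau_J\cdot e}{2K_J\cdot e}.
\]
Evaluating this at $e\propto\lambda_P\xi$ gives
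\begin{equation}\label{bub}
b=f(\lambda_P)+\sum_J\sum_\pm\frac{T^{(0)}_\pm}{2e_+\cdot e_-}\frac{\lr{Pe_\mp}}{\lr{PK_J}} .
\end{equation}
This is a form of the residue formulas for bubble coefficients in Refs.~\cite{BBCF,EHP,O}.

\section{The Tree-Level Rule}\label{csw}

We follow the all-line shift argument of Refs.~\cite{EFK,CEK}. Shift $|i]\to|i]+zw_i|\xi]$, with generic $w_i$ obeying $\sum_iw_i\lambda_i=0$. In a theory with dimensionless couplings, a tree amplitude of total helicity $h$ is $O(z^{(4-n+h)/2})$ at large $z$ \cite{CEK}. In SQCD $h=n-2k$, so the amplitude is $O(z^{2-k})$. The same holds for the sum of MHV diagrams, since the vertices are unchanged and each of the $k-2$ inverse propagators is linear in $z$.

The two agree for $k=2$. For $n=4$ and $k>2$ the amplitude vanishes by supersymmetry, and diagrams exist only for $k=3$. They contain at most one quark pair, so they are diagrams of the $\calc{N}=4$ theory, where they are known to cancel \cite{CSW,EFK}.

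For $n\ge5$ and $k\ge3$ we use induction on $k$. Both functions of $z$ have only simple poles, at distinct points. A two-particle channel goes on shell through $[ij]=0$, where the anti-MHV three-point amplitude vanishes. All other amplitudes with $k\le1$ vanish by supersymmetry. Each residue of the amplitude is thus a product of two amplitudes with $k_L,k_R\ge2$ and $k_L+k_R=k+1$. By induction, both are sums of MHV diagrams.

On the pole, $P|\xi]$ is proportional to the on-shell spinor, and the state sum does not depend on its scale. The product is therefore the residue of the sum of MHV diagrams. The difference of the two functions has no poles and vanishes at infinity, so it is zero.

\end{document}
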